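\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ideal}{\mathfrak{I}}
\newcommand{\flag}{\mathrm{Sp}\mathcal{F}_{2n}}
\newcommand{\Trop}{\mathrm{Trop}}
\newcommand{\FFLV}{\mathrm{FFLV}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\K}{\mathcal{K}_{2n}}
\newcommand{\CC}{\mathcal{C}_{2n}}
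\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ov}{\overline}

\title{Tropical symplectic flag varieties: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balla and Fang found a maximal prime cone in the tropicalization of the complete symplectic flag variety, determined its facets, and showed that its interior points degenerate the flag variety to the toric variety of the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope. We give a short proof of this theorem that works directly with minors. It needs no tableaux, no generators of the Pl\"ucker ideal, and no prior knowledge of the FFLV basis or of the number of lattice points in the polytope. The main step derives the Dyck path inequalities from two facts: minors are affine along a transvection, and the rearrangement inequality.
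\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A maximal cone of a tropical variety with prime initial ideal gives a degeneration to an irreducible toric variety. Such cones are hard to describe, even for homogeneous spaces. Speyer and Sturmfels \cite{SS04} found all of them for Grassmannians of planes, and Bossinger, Lamboglia, Mincheva and Mohammadi \cite{BLMM17} computed them for small flag varieties. For type ${\tt A}$ flag varieties of arbitrary rank, Fang, Feigin, Fourier and Makhlin \cite{FFFM19} obtained one such cone, with its facets, from weighted PBW filtrations. The associated polytope is the FFLV polytope.

\subsection{Symplectic case}
Let $\flag$ be the complete symplectic flag variety in its Pl\"ucker embedding. The purpose of this paper is to reprove the main theorem of Balla and Fang \cite[Theorems 1.1 and 3.2]{BF24}.

\begin{theorem}[Theorem \ref{Thm:Main}]
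The fan $\Trop(\flag)$ has a maximal prime cone $\CC$ whose facets are given by the $n(n-1)$ inequalities \eqref{Eq:Facets}. At each point of its relative interior, the Gr\"obner degeneration of $\flag$ is the toric variety of the symplectic FFLV polytope.
\end{theorem}

The original proof starts from the FFLV basis theorem \cite{FFL11}. It then studies weighted PBW degenerations of representations and their Cartan components, and passes to ideals through birational sequences \cite{FFL17} and symplectic PBW tableaux \cite{Bal22}. The toric degeneration alone, without the cone, can be reached in other ways. Feigin, Fourier and Littelmann \cite{FeFL17} deduce it from the basis theorem. Kiritchenko \cite[Theorem 3.3]{Kir19}, whose argument is the closest to ours, identifies the FFLV polytope with a Newton--Okounkov body by computing lowest terms of minors and comparing volumes. Makedonskyi and Makhlin \cite{MM25} treat a larger family of polytopes, using pipe dreams and an intermediate Schubert variety.

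All these arguments import the fact that $\FFLV(\lambda)$ has $\dim V_\lambda$ lattice points, or its consequence for volumes. That fact comes from the straightening law in \cite[Section 2]{FFL11}, or from symplectic Gelfand--Tsetlin patterns and the transfer map of \cite{ABS11}. We do not assume it. Let $R_\lambda$ be the degree $\lambda$ part of the Pl\"ucker algebra, written in exponential coordinates $t$ on the open cell, and let $S(\lambda)$ be the set of lattice points of $\FFLV(\lambda)$. We prove two statements.
\begin{enumerate}
\item[(a)] For each $\bs\in S(\lambda)$, some product of minors in $R_\lambda$ has initial term $\pm t^{\bs}$.
\item[(b)] Each non-zero element of $R_\lambda$ contains a monomial $t^{\bs}$ with $\bs\in S(\lambda)$.
\end{enumerate}
Together they determine the initial ideals, and three-term Pl\"ucker relations then locate the facets. Apart from these relations, the only results we quote are the general facts on initial ideals and tropical varieties listed in Section \ref{Sec:Trop}.

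The contribution of this paper is the proof of (b) in Section \ref{Sec:Upper}. The differential equations used there are a dual, generating-function form of the relations in \cite[Theorem A]{FFL11}. We obtain them from square-zero matrices, and one application of the rearrangement inequality replaces the straightening law. The other steps adapt known ideas. The cone and the exchange argument for minors come from \cite{FFFM19,BF24}, and we apply the latter to matrix entries in the spirit of \cite{Kir19}. Removing antichains from a lattice point is the method of \cite{FFL11,FFFM19}. The comparison of dimensions is the usual one for SAGBI bases \cite[Chapter 11]{Stu96}, and the use of three-term relations follows \cite[Theorem 7.3]{FFFM19} and \cite[Section 6]{BF24}.

\subsection{Organisation of the paper}
Section \ref{Sec:Prelim} fixes notation, and Section \ref{Sec:Trop} states the theorem precisely. Statements (a) and (b) are proved in Sections \ref{Sec:Lower} and \ref{Sec:Upper}. Section \ref{Sec:Max} completes the proof and recovers the weighted PBW bases of \cite{BF24} as a corollary.

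\section{Preliminaries: symplectic flag varieties}\label{Sec:Prelim}

\subsection{Coordinates}
Write $[k]=\{1,\dots,k\}$ and $\ov a=2n+1-a$. Give $\C^{2n}$ the symplectic form with $\langle e_a,e_{\ov a}\rangle=1=-\langle e_{\ov a},e_a\rangle$ for $a\le n$, all other pairings of basis vectors being zero. Let $G$ be its symplectic group. The Lie algebra is $\g=\n_-\oplus\mathfrak b$, where $\n_-$ is strictly lower triangular and $\mathfrak b$ is upper triangular. We index the positive roots by
\[
\Phi^+=\{(a,b)\mid 1\le a<b\le\ov a\}.
\]
The roots $\alpha_{i,j}$ and $\alpha_{i,\ov j}$ of \cite{FFL11,BF24} are our $(i,j+1)$ and $(i,\ov j)$.

The entries $t_{ab}=x_{ba}$ with $(a,b)\in\Phi^+$ are coordinates of $x\in\n_-$, and the other entries are determined by $x_{ba}=\pm x_{\ov a\,\ov b}$. We therefore adopt the following convention: \emph{a pair $(a,b)$ with $a<b$ and $b>\ov a$ stands for the root $(\ov b,\ov a)$.} Then $x_{ba}=\pm t_{ab}$ for all $a<b$. For $\bs\in\N^{\Phi^+}$, let $t^{\bs}\in\C[t]=\C[\n_-]$ be the corresponding monomial.

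\subsection{The Pl\"ucker embedding}
Let $\mathcal P$ be the set of all $J\subseteq[2n]$ with $1\le|J|\le n$. For $J\in\mathcal P$ and $g\in G$, let $\Delta_J(g)$ be the minor of $g$ with rows $J$ and columns $1,\dots,|J|$. Put $p_J(x)=\Delta_J(\exp x)\in\C[t]$.

The variety $\flag\subseteq\prod_{k=1}^n\mathbb P(\bigwedge^k\C^{2n})$ is the closure of the $\exp(\n_-)$-orbit of the point $([e_1\wedge\dots\wedge e_k])_{k\in[n]}$. Hence its ideal $\ideal_{2n}$ in $\mathcal S=\C[X_J\mid J\in\mathcal P]$ is the kernel of
\[
\varphi:\mathcal S\to\C[t,z_1,\dots,z_n],\qquad X_J\mapsto p_J\,z_{|J|}.
\]
Grade $\mathcal S$ by giving $X_J$ the fundamental weight $\omega_{|J|}$ as its degree. For $\lambda=\sum_k m_k\omega_k$ with $m_k\in\N$, set $z^\lambda=\prod_k z_k^{m_k}$ and define $R_\lambda\subseteq\C[t]$ by $\varphi(\mathcal S_\lambda)=R_\lambda z^\lambda$. Thus $R_\lambda\cong(\mathcal S/\ideal_{2n})_\lambda$. The weight $\lambda$ is \emph{regular} if all $m_k$ are positive.

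\subsection{The symplectic FFLV polytope}
Put $\lambda_a=m_a+\dots+m_n$ for $a\le n$, and $\lambda_a=0$ for $a>n$. Order $\Phi^+$ by $(a,b)\le(a',b')$ if $a\le a'$ and $b\le b'$. A non-empty chain $C\subseteq\Phi^+$ has \emph{type} $(i,j)$ if $i$ is the least first index and $j$ the greatest second index of its elements.

\begin{definition}
The polytope $\FFLV(\lambda)$ consists of all $\bs\in\R_{\ge0}^{\Phi^+}$ such that
\begin{equation}\label{Eq:Chain}
\sum_{\beta\in C}s_\beta\le\lambda_i-\lambda_j\qquad\text{for every chain $C$, where $(i,j)$ is the type of $C$.}
\end{equation}
Its set of lattice points is denoted by $S(\lambda)$.
\end{definition}

The definition in \cite{FFL11} imposes \eqref{Eq:Chain} only for Dyck paths, which are the saturated chains from $(i,i+1)$ to $(j-1,j)$ or to $(\ov j,j)$. It gives the same polytope, because every chain lies in a Dyck path of the same type.

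\section{Tropical symplectic flag varieties}\label{Sec:Trop}

Given real weights on the variables of a polynomial ring, the \emph{initial form} of a polynomial is the sum of its terms of least weight. For $\bv\in\R^{\mathcal P}$, the initial forms $\ini_\bv(f)$ with $f\in\ideal_{2n}$ generate the ideal $\ini_\bv(\ideal_{2n})$.

\begin{definition}
The \emph{tropical symplectic flag variety} $\Trop(\flag)$ is the set of $\bv\in\R^{\mathcal P}$ such that $v_{[k]}=0$ for all $k\in[n]$ and $\ini_\bv(\ideal_{2n})$ contains no monomial.
\end{definition}

We use the following standard facts \cite[Chapters 2 and 3]{MS15}. The ideal $\ini_\bv(\ideal_{2n})$ is homogeneous for the weight $\bv$, and has the same dimension as $\ideal_{2n}$ in each degree $\lambda$. The set $\Trop(\flag)$ is a fan, and two points lie in the relative interior of the same cone exactly when their initial ideals agree. A cone is \emph{prime} if this ideal is prime. By the Bieri--Groves theorem \cite{BG84}, the fan has dimension $\dim\flag=n^2$.

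For $J\in\mathcal P$ with $|J|=k$, write
\[
[k]\setminus J=\{a_1<\dots<a_r\},\qquad J\setminus[k]=\{b_1>\dots>b_r\},
\]
and define $\bs_J\in\N^{\Phi^+}$ by $t^{\bs_J}=t_{a_1b_1}\cdots t_{a_rb_r}$. For $\bv\in\R^{\mathcal P}$, $a\in[n]$ and $a\le b\le 2n$, abbreviate $v(a,b)=v_{[a-1]\cup\{b\}}$. Let $\CC\subseteq\R^{\mathcal P}$ be the cone defined by
\begin{gather}
v_J=\sum_{(a,b)\in\Phi^+}(\bs_J)_{ab}\,v(a,b)\qquad(J\in\mathcal P),\label{Eq:Span}\\
v(a,b)+v(a+1,b+1)\ge v(a,b+1)+v(a+1,b)\qquad(1\le a<b\le 2n-a).\label{Eq:Facets}
\end{gather}
For $J=[k]$, equation \eqref{Eq:Span} reads $v_{[k]}=0$.

\begin{theorem}\label{Thm:Main}
\begin{enumerate}
\item The cone $\CC$ is a maximal cone of $\Trop(\flag)$, and $\ini_\bv(\ideal_{2n})$ is prime for every $\bv\in\CC$. The inequalities \eqref{Eq:Facets} correspond bijectively to the facets of $\CC$.
\item For $\bv$ in the relative interior of $\CC$, there is an isomorphism of graded algebras
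\[
\mathcal S/\ini_\bv(\ideal_{2n})\cong\bigoplus_\lambda\operatorname{span}\{t^{\bs}z^\lambda\mid\bs\in S(\lambda)\}.
\]
In particular, $\ini_\bv(\ideal_{2n})$ defines the toric variety of $\FFLV(\lambda)$ for any regular $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the cone of \cite[Lemma 6.1]{BF24}. The equalities (i)--(iv) there, like \eqref{Eq:Span}, describe the image of the map $w$ of Section \ref{Sec:Lower}. The families (v)--(viii) are the cases $b=a+1$, $a+2\le b\le n$, $n<b<2n-a$ and $b=2n-a$ of \eqref{Eq:Facets}.

Two points need care in the comparison with the arXiv version. First, that lemma is written for $-\bv$, which corresponds to taking terms of greatest weight. We take terms of least weight throughout, as in Section 3 and Example 6.2 of that paper. Second, the index range printed in (vi) is shifted by one. The range given here is the one that results from \cite[Definition 4.3]{BF24}.
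\end{remark}

\begin{example}
For $n=2$, the equations are $v_1=v_{12}=0$, $v_{\ov2}=v_{1\ov1}=v_{2\ov2}$, $v_{\ov1}=v_{2\ov1}$ and $v_{\ov2\,\ov1}=v_{\ov1}+v_{1\ov2}$. The two facets are given by $v_2+v_{1\ov2}\ge v_{\ov2}$ and $2v_{\ov2}\ge v_{\ov1}+v_{1\ov2}$.
\end{example}

\section{The degree cone and initial terms of minors}\label{Sec:Lower}

\subsection{The degree cone}
Let $\bd\in\R^{\Phi^+}$. By our convention, $d_{ab}=d_{\ov b\,\ov a}$ is defined for all $a<b$, and we put $d_{aa}=0$. For $1\le a<b<2n$, set
\[
\delta_{ab}(\bd)=d_{ab}+d_{a+1,b+1}-d_{a,b+1}-d_{a+1,b}.
\]
Let $\K$ be the cone on which all $\delta_{ab}$ are non-negative. Since $\delta_{ab}=\delta_{2n-b,\,2n-a}$, it is enough to take $b\le 2n-a$. This is the degree cone of \cite[Definition 4.3]{BF24}. Define a linear map
\[
w:\R^{\Phi^+}\to\R^{\mathcal P},\qquad w(\bd)_J=\bd\cdot\bs_J.
\]

\begin{lemma}\label{Lem:Cone}
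\begin{enumerate}
\item The map $w$ is injective, its image is defined by \eqref{Eq:Span}, and $w(\K)=\CC$.
\item The cone $\CC$ has dimension $n^2$, and \eqref{Eq:Facets} lists its facets without repetition.
\item For $\bd\in\K$ and $a<a'\le b<b'$ we have
\begin{equation}\label{Eq:Exchange}
d_{ab}+d_{a'b'}\ge d_{ab'}+d_{a'b},
\end{equation}
with strict inequality if $\bd$ is an interior point.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bv=w(\bd)$, then $v(a,b)=d_{ab}$. This gives (1).

The value $\delta_{ab}(\bd)$ determines $d_{a,b+1}$ from entries whose indices are closer together. For $a<b\le 2n-a$, the pair $(a,b+1)$ runs once through the non-simple roots. So these $\delta_{ab}$, together with the $d_{a,a+1}$ for $a\in[n]$, are linear coordinates on $\R^{\Phi^+}$. In these coordinates $\K=\R_{\ge0}^{n(n-1)}\times\R^n$, which gives (2).

The difference of the two sides of \eqref{Eq:Exchange} is the sum of the $\delta_{ce}(\bd)$ over $a\le c<a'$ and $b\le e<b'$. This gives (3).
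\end{proof}

We fix the point $\bd^\circ$ with
\[
d^\circ_{ab}=-(b-a)^2.
\]
It is interior to $\K$, since every $\delta_{ab}(\bd^\circ)$ equals $2$. A similar quadratic degree function appears in \cite{FFR16}.

\subsection{Initial terms}
For $\bd\in\R^{\Phi^+}$, give $t_\beta$ weight $d_\beta$ and $z_k$ weight $0$, and write $\ini_\bd$ for initial forms.

\begin{lemma}\label{Lem:Minor}
If $\bd$ is interior to $\K$, then $\ini_\bd(p_J)=\pm t^{\bs_J}$. For every $\bd\in\K$, the monomial $t^{\bs_J}$ occurs in $\ini_\bd(p_J)$.
\end{lemma}

\begin{proof}
The second claim follows from the first by continuity, so let $\bd$ be interior. The matrix $\exp x$ is lower unitriangular. For $a<b$, its $(b,a)$ entry is $\pm t_{ab}$ plus a combination of products $t_{ac_1}t_{c_1c_2}\cdots t_{c_lb}$ with $a<c_1<\dots<c_l<b$. These products have weight greater than $d_{ab}$, by the case $a'=b$ of \eqref{Eq:Exchange}.

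Expand the determinant $p_J$ over bijections $\sigma:[k]\to J$, where $k=|J|$. Only those with $\sigma(a)\ge a$ for all $a$ contribute. The contribution of such a $\sigma$ has initial form $\pm\prod_{\sigma(a)>a}t_{a,\sigma(a)}$, of weight $\sum_a d_{a,\sigma(a)}$. Choose $\sigma$ of least weight. There is no pair with
\[
a<a'\le\sigma(a)<\sigma(a'),
\]
since exchanging the two values would lower the weight by \eqref{Eq:Exchange}. If some $a'\in J\cap[k]$ were not fixed, then $a=\sigma^{-1}(a')$ and $a'$ would be such a pair. So $\sigma$ fixes $J\cap[k]$ pointwise. It maps $[k]\setminus J$ onto $J\setminus[k]$, and for the same reason it reverses the order. Thus $\sigma$ is unique, and its monomial is $t^{\bs_J}$.
\end{proof}

\begin{lemma}\label{Lem:Decompose}
Each $\bs\in S(\lambda)$ can be written as $\bs_{J_1}+\dots+\bs_{J_l}$ with $X_{J_1}\cdots X_{J_l}\in\mathcal S_\lambda$.
\end{lemma}

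\begin{proof}
We use induction on $\sum_k m_k$, starting from $S(0)=\{0\}$. Let $k$ be least with $m_k>0$, so that $\lambda_1=\dots=\lambda_k$. One-element chains show that $b>k$ for all $(a,b)$ in the support of $\bs$. Let $A$ be the set of minimal elements of $\{(a,b)\mid s_{ab}>0,\ a\le k\}$. Being an antichain, it consists of roots $(a_1,b_1),\dots,(a_r,b_r)$ with
\[
a_1<\dots<a_r\le k<b_r<\dots<b_1.
\]
Its indicator vector is therefore $\bs_J$ for a $k$-element set $J$.

It remains to show that $\bs-\bs_J\in S(\lambda-\omega_k)$. Passing to a subchain does not increase the bound in \eqref{Eq:Chain}, so it suffices to test chains $C$ in the support of $\bs$. Let $C$ have type $(i,j)$, and note that $j>k$. If $i>k$, the bound for $C$ is unchanged. If $i\le k$, it drops by one. In that case some $\beta\in A$ is less than or equal to the least element of $C$, and the chain $C\cup\{\beta\}$ has the same bound for $\lambda$ as $C$. Hence
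\[
\sum_{\gamma\in C}(\bs-\bs_J)_\gamma\le\sum_{\gamma\in C\cup\{\beta\}}s_\gamma-1\le\lambda_i-\lambda_j-1.\qedhere
\]
\end{proof}

\section{Transvections and the Dyck path inequalities}\label{Sec:Upper}

The goal of this section is the following upper bound.

\begin{proposition}\label{Prop:Upper}
Every non-zero $F\in R_\lambda$ contains a monomial $t^{\bs}$ with $\bs\in S(\lambda)$. Consequently $\dim R_\lambda\le|S(\lambda)|$.
\end{proposition}

Fix such an $F$. Let $F_0$ be its lowest non-zero homogeneous component for the ordinary degree, and let $q=\deg F_0$.

\subsection{Differential equations}
Let $i\in[n]$, and suppose that $i<j\le n$ or $j=\ov i$. For $u\in\C^{2n}$, put
\[
D_{ij}=\sum_{\substack{(a,b)\in\Phi^+\\ i\le a,\ b\le j}}u_{\ov a}\,u_b\,\frac{\partial}{\partial t_{ab}}.
\]

\begin{lemma}\label{Lem:Transvection}
If $M>\lambda_i-\lambda_j$, then $D_{ij}^MF_0=0$ for all $u$.
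\end{lemma}

\begin{proof}
We first construct a square-zero element $\xi\in\g$. Put $y=\sum_{b=i}^ju_be_b$. If $j=\ov i$, take
\[
\xi=\langle\,\cdot\,,y\rangle\,y.
\]
If $j\le n$, put $y'=\sum_{a=i}^ju_{\ov a}e_{\ov a}$ and take
\[
\xi=\langle\,\cdot\,,y'\rangle\,y+\langle\,\cdot\,,y\rangle\,y'.
\]
In the second case we may assume $u_{\ov i}\ne0$ by continuity. As $u_i$ does not occur in $D_{ij}$, we may then choose $u_i$ so that $\langle y,y'\rangle=0$.

In both cases $\xi\in\g$ and $\xi^2=0$. For $a\in[n]$ we have $\xi e_a=u_{\ov a}\,y$ if $i\le a\le j$, and $\xi e_a=0$ otherwise. In particular, $D_{ij}$ is the derivative in the direction of the $\n_-$-component $\xi_-$ of $\xi$.

Let $k\in[n]$. Since $y\wedge y=0$, the vector $\exp(\tau\xi)(e_1\wedge\dots\wedge e_k)$ has degree at most one in $\tau$. It is constant if $k<i$, because $\xi$ then kills $e_1,\dots,e_k$. It is also constant if $k\ge j$, because $\exp(\tau\xi)$ then preserves the span of $e_1,\dots,e_k$ and is unipotent. Write $F(x)=\widetilde F(\exp x)$, where $\widetilde F$ is a polynomial of degree $\lambda$ in the functions $\Delta_J$ on $G$. We conclude that
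\begin{equation}\label{Eq:Degree}
\deg_\tau\widetilde F(g\exp(\tau\xi))\le\sum_{k\in[n],\ i\le k<j}m_k=\lambda_i-\lambda_j\qquad\text{for all }g\in G.
\end{equation}

Finally we pass to lowest order terms. The map $\n_-\times\mathfrak b\to G$ given by $(x',x'')\mapsto\exp x'\exp x''$ is a local analytic isomorphism at $0$, with differential $(x',x'')\mapsto x'+x''$. So for fixed $x\in\n_-$ and $\tau\in\C$, and for $\varepsilon\to0$,
\[
\exp(\varepsilon x)\exp(\varepsilon\tau\xi)=\exp(x')\,h,
\]
where $x'=\varepsilon(x+\tau\xi_-)+O(\varepsilon^2)$ lies in $\n_-$ and $h=1+O(\varepsilon)$ is upper triangular. The value of $\widetilde F$ at this point is $F(x')\prod_{a\le n}h_{aa}^{\lambda_a}$. Therefore
\[
F_0(x+\tau\xi_-)=\lim_{\varepsilon\to0}\varepsilon^{-q}\,\widetilde F\bigl(\exp(\varepsilon x)\exp(\varepsilon\tau\xi)\bigr).
\]
By \eqref{Eq:Degree}, the left side is a pointwise limit of polynomials in $\tau$ of degree at most $\lambda_i-\lambda_j$. It thus has degree at most $\lambda_i-\lambda_j$ itself, and its $M$-th derivative vanishes.
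\end{proof}

\subsection{Rearrangement}
For $\br\in\N^{\Phi^+}$, let $U(\br)=\prod_{(a,b)\in\Phi^+}(u_{\ov a}u_b)^{r_{ab}}$, regarded as a monomial in variables $u_1,\dots,u_{2n}$.

\begin{lemma}\label{Lem:Rearrange}
Suppose that $\br$ is supported on a chain. If $\br'\ne\br$ and $U(\br')=U(\br)$, then $\bd^\circ\cdot\br'<\bd^\circ\cdot\br$.
\end{lemma}

\begin{proof}
View a root $(a,b)$ as the interval $[b,\ov a]$, so that chains are families of nested intervals. The monomial $U(\br)$ records the multiset of endpoints, and $\br$ and $\br'$ are two ways to split this multiset into pairs. Since $d^\circ_{ab}=-(b+\ov a-2n-1)^2$, the number $\bd^\circ\cdot\br'$ is a constant minus twice the sum, over all pairs, of the product of the two endpoints.

If two intervals are not nested, we can write them as $[c,e]$ and $[c',e']$ with $c<c'$ and $e<e'$. Replacing them by the pairs $\{c,e'\}$ and $\{c',e\}$ lowers the sum of products by $(c'-c)(e'-e)>0$. So, among all splittings, only a nested one can minimize this sum. There is just one nested splitting: it pairs the least endpoint with the greatest, and so on inwards. This splitting is $\br$.
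\end{proof}

\subsection{Proof of Proposition \ref{Prop:Upper}}
Choose a monomial $t^{\bs}$ of $F_0$ of least $\bd^\circ$-weight. Suppose that $\bs$ violates \eqref{Eq:Chain} for a chain $C$ of type $(i,j)$. If $j>n$, replace $j$ by $\ov i$. This does not change $\lambda_j$, and every root of $C$ occurs in $D_{ij}$. Let $\br$ be the restriction of $\bs$ to $C$, extended by zero, and let $M=\sum_\beta r_\beta>\lambda_i-\lambda_j$.

Expand $D_{ij}^MF_0$ by the multinomial theorem, as a polynomial in $u$ and $t$. The coefficient of $U(\br)\,t^{\bs-\br}$ is
\[
\sum_{\br'}c_{\br'}\cdot\bigl(\text{coefficient of }t^{\bs-\br+\br'}\text{ in }F_0\bigr),\qquad c_{\br'}>0.
\]
Here $\br'$ runs over the vectors that are supported on the roots of $D_{ij}$ and satisfy $U(\br')=U(\br)$. The summand with $\br'=\br$ is non-zero. For $\br'\ne\br$, the monomial $t^{\bs-\br+\br'}$ has smaller $\bd^\circ$-weight than $t^{\bs}$ by Lemma \ref{Lem:Rearrange}, so it does not occur in $F_0$. Hence $D_{ij}^MF_0\ne0$, contrary to Lemma \ref{Lem:Transvection}.

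Thus $\bs\in S(\lambda)$. It follows that the linear map $R_\lambda\to\C^{S(\lambda)}$ that reads off the coefficients of the $t^{\bs}$ with $\bs\in S(\lambda)$ is injective. \qed

\section{A maximal cone in $\Trop(\flag)$}\label{Sec:Max}

\subsection{The initial ideals}
For $\bd\in\K$, define an algebra homomorphism
\[
\varphi_\bd:\mathcal S\to\C[t,z_1,\dots,z_n],\qquad X_J\mapsto\ini_\bd(p_J)\,z_{|J|}.
\]

\begin{proposition}\label{Prop:Initial}
Let $\bd\in\K$ and $\bv=w(\bd)$. Then $\ini_\bv(\ideal_{2n})=\ker\varphi_\bd$, and for every $\lambda$ we have $\dim\varphi_\bd(\mathcal S_\lambda)=\dim R_\lambda=|S(\lambda)|$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Minor}, $\ini_\bd(p_J)$ has weight $v_J$. So if $f\in\ideal_{2n}$ and $\ini_\bv(f)$ has weight $c$, then $\varphi_\bd(\ini_\bv(f))$ is the weight $c$ component of $\varphi(f)=0$. This shows that $\ini_\bv(\ideal_{2n})\subseteq\ker\varphi_\bd$.

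For each $\bs\in S(\lambda)$, take a monomial $X_{J_1}\cdots X_{J_l}$ as in Lemma \ref{Lem:Decompose}. By Lemma \ref{Lem:Minor}, its image under $\varphi_\bd$ has $\bd^\circ$-initial form $\pm t^{\bs}z^\lambda$. These images are therefore linearly independent. With Proposition \ref{Prop:Upper} we obtain
\[
|S(\lambda)|\le\dim(\mathcal S/\ker\varphi_\bd)_\lambda\le\dim(\mathcal S/\ini_\bv(\ideal_{2n}))_\lambda=\dim R_\lambda\le|S(\lambda)|.
\]
Equality holds throughout, so the two ideals agree in every degree.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main} (2)}
A point in the relative interior of $\CC$ is $w(\bd)$ with $\bd$ interior to $\K$. By Lemma \ref{Lem:Minor}, $\varphi_\bd=\varphi_{\bd^\circ}$ is the map $X_J\mapsto\pm t^{\bs_J}z_{|J|}$. So all these points have the same initial ideal $\ideal^\circ=\ker\varphi_{\bd^\circ}$.

The space $\varphi_{\bd^\circ}(\mathcal S_\lambda)$ contains $t^{\bs}z^\lambda$ for all $\bs\in S(\lambda)$, by Lemma \ref{Lem:Decompose}. It is spanned by these monomials, by Proposition \ref{Prop:Initial}. This is the required isomorphism.

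For regular $\lambda$, the Segre--Veronese embedding identifies the subscheme defined by $\ideal^\circ$ with $\operatorname{Proj}\bigoplus_{l\ge0}(\mathcal S/\ideal^\circ)_{l\lambda}$. The degree $l$ part of this ring has as a monomial basis the lattice points of $\FFLV(l\lambda)=l\cdot\FFLV(\lambda)$. Hence this subscheme is the toric variety of $\FFLV(\lambda)$. \qed

\subsection{Proof of Theorem \ref{Thm:Main} (1)}
Each $\varphi_\bd$ maps into a domain and kills no variable. By Proposition \ref{Prop:Initial}, the initial ideal at any point of $\CC$ is therefore prime and contains no monomial. So $\CC\subseteq\Trop(\flag)$. Lemma \ref{Lem:Cone} gives the facets, and shows that $\CC$ has the maximal dimension $n^2$.

It remains to show that $\CC$ is a whole cone of the fan. Let $\bv\in\Trop(\flag)$ satisfy $\ini_\bv(\ideal_{2n})=\ideal^\circ$. We must prove that $\bv$ is in the relative interior of $\CC$.

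For $J\in\mathcal P$ with $|J|=k$, the monomials
\[
X_J\prod_{(a,b)\in\Phi^+}X_{[a]}^{(\bs_J)_{ab}}\qquad\text{and}\qquad X_{[k]}\prod_{(a,b)\in\Phi^+}X_{[a-1]\cup\{b\}}^{(\bs_J)_{ab}}
\]
have the same image under $\varphi_{\bd^\circ}$ up to sign. The ideal $\ideal^\circ$ is $\bv$-homogeneous and contains no monomial, so they have the same $\bv$-weight. This is \eqref{Eq:Span}. Hence $\bv=w(\bd)$ for some $\bd\in\R^{\Phi^+}$.

Now let $1\le a<b\le 2n-a$, and write $Y_L=X_{[a-1]\cup L}$. The ideal $\ideal_{2n}$ contains the three-term Pl\"ucker relation
\begin{align*}
&Y_{a,a+1}Y_{b,b+1}-Y_{a,b}Y_{a+1,b+1}+Y_{a,b+1}Y_{a+1,b}&&\text{if }b>a+1,\\
&Y_aY_{a+1,a+2}+Y_{a+2}Y_{a,a+1}-Y_{a+1}Y_{a,a+2}&&\text{if }b=a+1.
\end{align*}
In both cases the first two terms have weight $d_{a,b+1}+d_{a+1,b}$, and the third has weight $d_{ab}+d_{a+1,b+1}$. The initial form of the relation is killed by $\varphi_{\bd^\circ}$, which sends each term to a monomial with coefficient $\pm1$. An odd number of such monomials cannot sum to zero. So the initial form consists of the first two terms, which means that $\delta_{ab}(\bd)>0$. Thus $\bd$ is interior to $\K$. \qed

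\subsection{Weighted PBW bases}
The basis theorem \cite[Theorem 1.2]{BF24}, an ingredient of the original proof, now follows as well. Write $x=\sum_\beta t_\beta f_\beta$ with root vectors $f_\beta\in\n_-$, and let $f^{\bs}$ be the PBW monomials for a fixed order. Realize the irreducible module as $V_\lambda=U(\n_-)\nu_\lambda$, with $\nu_\lambda=\bigotimes_k(e_1\wedge\dots\wedge e_k)^{\otimes m_k}$. For $\bd\in\K$, let $(V_\lambda)_{\le c}$ be the span of the vectors $f_{\beta_1}\cdots f_{\beta_l}\nu_\lambda$ with $d_{\beta_1}+\dots+d_{\beta_l}\le c$. Let $V_\lambda^\bd$ be the associated graded space.

\begin{corollary}
For $\bd\in\K$, the classes of the vectors $f^{\bs}\nu_\lambda$ in degree $\bd\cdot\bs$, for $\bs\in S(\lambda)$, form a basis of $V^\bd_\lambda$.
\end{corollary}

\begin{proof}
The coefficient of $t^{\br}$ in $\exp(x)\nu_\lambda$ is a positive multiple of $\operatorname{sym}(f^{\br})\nu_\lambda$, where $\operatorname{sym}$ denotes symmetrization. These vectors span $V_\lambda$. So $\psi\mapsto\psi(\exp(x)\nu_\lambda)$ identifies $V_\lambda^*$ with $R_\lambda$, and $\dim V_\lambda=|S(\lambda)|$ by Proposition \ref{Prop:Initial}.

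Define a partial order by $\br\succeq\bs$ if $\mathbf e\cdot\br\ge\mathbf e\cdot\bs$ for all $\mathbf e\in\K$. For $\bs\in S(\lambda)$, let $\psi_\bs\in V_\lambda^*$ correspond to a product $p_{J_1}\cdots p_{J_l}$ from Lemma \ref{Lem:Decompose}. By Lemma \ref{Lem:Minor}, $\psi_\bs(\operatorname{sym}(f^{\br})\nu_\lambda)$ vanishes unless $\br\succeq\bs$, and is non-zero for $\br=\bs$. By the case $a'=b$ of \eqref{Eq:Exchange}, reordering a product of root vectors with exponent $\br$ changes it only by products with exponents $\prec\br$. So the same holds with $\operatorname{sym}(f^{\br})$ replaced by the product in any order.

Consequently $\psi_\bs$ vanishes on $(V_\lambda)_{\le c}$ for $c<\bd\cdot\bs$, and the matrix $(\psi_\bs(f^{\br}\nu_\lambda))_{\br,\bs\in S(\lambda)}$ is triangular with non-zero diagonal. The classes are thus linearly independent in each degree, and there are $\dim V_\lambda$ of them.
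\end{proof}

\end{document}
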